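\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\B{\mathcal B}
\def\F{\mathcal F}
\def\cP{\mathcal P}
\def\x{\mathbf x}
\def\AG{\mathrm{AG}}

\title{Ramsey numbers of Berge-paths\\ and the stability of affine colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R^r_c(\B P_k)$ be the least $n$ such that every $c$-colouring of the complete $r$-uniform hypergraph on $n$ vertices contains a monochromatic Berge-path of length $k$. For $c=1+q+\dots+q^{r-1}$, F\"uredi and Gy\'arf\'as proved that some colour has a connected component on at least $n/q$ vertices. Colourings defined by the affine space $\AG(r,q)$ show that this is best possible.

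We prove that if $r\ge 3$, $q$ is large compared to $r$, and $k$ is large, then a Berge-path can be found with no loss. For prime powers $q$ we obtain $R^r_c(\B P_k)=qk+1$ whenever $q^{r-1}$ divides $k$, and the Ramsey number of the Berge-cycle of length $k$ is $(q+o(1))k$. The result on paths follows from a stability theorem: every colouring on at least $(q-\delta)k$ vertices without a monochromatic Berge-path of length $k$ is exactly of the affine form.
\end{abstract}

\section{Introduction}

Erd\H os and Gallai \cite{EG} showed that an $n$-vertex graph with no path of length $k$ has at most $(k-1)n/2$ edges. Two very different graphs attain this bound or come close to it. One is a disjoint union of $k$-cliques, and the other has a set of about $k/2$ vertices joined to everything. Stability theorems, such as that of F\"uredi, Kostochka and Verstra\"ete \cite{FKV}, describe the graphs close to the extremal ones.

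A main application of such results is to Ramsey theory, where one asks how large a complete graph can be covered by $c$ graphs without a path of length $k$. The Erd\H os--Gallai bound shows that it has at most $ck$ vertices, and affine planes give examples with $(c-1-o(1))k$ vertices. For $c\ge4$, S\'ark\"ozy \cite{Sar} used stability to improve the upper bound. Davies, Jenssen and Roberts \cite{DJR} improved it further, and Knierim and Su \cite{KS} reached $(c-\frac12+o(1))k$. In this paper we study the same question in uniformity $r\ge 3$, where we obtain matching bounds.

\begin{definition}
A \emph{Berge-path} of length $k$ consists of distinct vertices $v_1,\dots,v_{k+1}$ and distinct hyperedges $e_1,\dots,e_k$ such that $v_i,v_{i+1}\in e_i$ for all $i$. A \emph{Berge-cycle} of length $k$ is defined in the same way, with $k$ distinct vertices and $v_{k+1}=v_1$. We write $R^r_c(\B P_k)$ for the least $n$ such that every colouring of the hyperedges of the complete $r$-uniform hypergraph $K^r_n$ with $c$ colours has a monochromatic Berge-path of length $k$. The number $R^r_c(\B C_k)$ is defined likewise for Berge-cycles.
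\end{definition}

The Tur\'an problem for Berge-paths is well understood. Gy\H ori, Katona and Lemons \cite{GKL} proved that for $k>r+1$, an $n$-vertex $r$-uniform hypergraph without a Berge-path of length $k$ has at most $\frac nk\binom kr$ hyperedges. For connected hypergraphs and large $n$, the maximum was found by F\"uredi, Kostochka and Luo \cite{FKL} and by Gy\H ori, Salia and Zamora \cite{GSZ}; see \cite{ZGZ,LL} for smaller values of $k$. Gerbner, Nagy, Patk\'os, Salia and Vizer \cite{GNPSV} proved a stability version. The extremal connected hypergraphs, and the second best ones found in \cite{GNPSV}, have the following form.

\begin{definition}\label{shape}
Let $A$, $H$ and $Z$ be disjoint sets. The hypergraph $\mathcal H(A,H,Z)$ consists of all $r$-subsets of $A\cup H$, and all $r$-sets with one vertex in $Z$ and $r-1$ vertices in $A$.
\end{definition}

A Berge-path in $\mathcal H(A,H,Z)$ has length at most $2|A|+|H|$. For large $k$ and $n$, the connected extremal hypergraph has about $r/2^{r-1}$ times as many hyperedges as a union of cliques. Thus the two constructions, which are tied for graphs, are not tied when $r\ge3$.

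Much less is known about the Ramsey problem. Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp \cite{GLSS} conjectured that $R^r_{r-1}(\B C_k)=k$ for large $k$, and Omidi \cite{Omidi} proved this. Gy\'arf\'as and S\'ark\"ozy \cite{GS} showed that $R^3_3(\B C_k)=(\frac54+o(1))k$. We are not aware of any earlier determination of these numbers, even asymptotic in $k$, with $c>r\ge3$. The natural lower bound comes from geometry. For an integer $q\ge2$ put
\[
c_j=\frac{q^j-1}{q-1},\qquad\text{so that}\qquad c_{j+1}=qc_j+1 .
\]

\begin{definition}
Let $q$ be a prime power and $c=c_r$. A $c$-colouring of $K^r_n$ is \emph{affine} if there are a numbering $\cP_1,\dots,\cP_c$ of the parallel classes of hyperplanes of $\AG(r,q)$ and a map $\pi$ from the vertex set to $\AG(r,q)$ such that every hyperedge of colour $i$ is mapped into a hyperplane of $\cP_i$.
\end{definition}

Any $r$ points lie in a hyperplane, so every map $\pi$ gives rise to an affine colouring. If all fibres of $\pi$ have the same size, then every monochromatic component has at most $n/q$ vertices. For components this is optimal.

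\begin{theorem}[F\"uredi, Gy\'arf\'as \cite{FG}]\label{FGthm}
Let $r,q\ge2$ be integers. Every $c_r$-colouring of $K^r_n$ has a monochromatic connected component with at least $n/q$ vertices.
\end{theorem}

A large component need not contain a long Berge-path, as $\mathcal H(A,H,Z)$ shows. For $c=c_r$, the bound of \cite{GKL} gives only $R^r_c(\B P_k)\le (c^{1/(r-1)}+o(1))k$, and $c^{1/(r-1)}=q+\frac1{r-1}+O(1/q)$. Our main result closes this gap and describes all colourings that are close to extremal.

\begin{theorem}\label{paths}
For every $r\ge3$ there is $q_0$ such that for every integer $q\ge q_0$ there are $\delta>0$ and $k_0$ with the following property. Let $c=c_r$, $k\ge k_0$ and $n\ge(q-\delta)k$, and suppose that a $c$-colouring of $K^r_n$ has no monochromatic Berge-path of length $k$. Then $q$ is a prime power and the colouring is affine, with at most $k$ vertices mapped into each hyperplane.
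\end{theorem}

Consequently, for a prime power $q\ge q_0$ and large $k$, the number $R^r_c(\B P_k)-1$ is the largest size of a multiset in $\AG(r,q)$ with at most $k$ elements in every hyperplane. This size is at most $qk$, and it is at least $q^r\lfloor k/q^{r-1}\rfloor$, as we may take each point $\lfloor k/q^{r-1}\rfloor$ times.

\begin{corollary}
Let $r\ge3$, let $q\ge q_0(r)$ be a prime power and let $c=c_r$. For all large $k$ we have $qk-q^r<R^r_c(\B P_k)\le qk+1$, and
\[
R^r_c(\B P_k)=qk+1\qquad\text{if } q^{r-1}\mid k .
\]
\end{corollary}

For cycles, of either parity, we obtain the asymptotic result.

\begin{theorem}\label{cycles}
Let $r\ge 3$, $q\ge q_0(r)$ and $c=c_r$.
\begin{itemize}
\item If $q$ is a prime power, then $R^r_c(\B C_k)=(q+o(1))k$ as $k\to\infty$.
\item Otherwise there is $\delta>0$ such that $R^r_c(\B C_k)\le(q-\delta)k$ for all large $k$.
\end{itemize}
\end{theorem}

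The proof gives $q_0=O(2^{8r})$, and we leave the smaller values of $q$ open. Some restriction is needed: formally $q=1$ corresponds to $c=r$, and the value $\frac54$ in \cite{GS} exceeds $1$. The assumption $r\ge3$ is used in an essential way, and we make no claim about graphs.

\subsection*{Notation}
From now on $r\ge3$, $q$ is large in terms of $r$, and
\[
c=c_r,\qquad b=c_{r-1},\qquad \lambda=c_{r-2}.
\]
Thus $c=qb+1$, $b=q\lambda+1$, $c-b=q^{r-1}$ and $b-\lambda=q^{r-2}$. Tuples may have repeated entries. For a finite set $X$ with masses $\mu(x)$, we write $\int_W F$ for $\sum_{x\in W}\mu(x)F(x)$, and we omit $W$ if $W=X$. We put $y_+=\max\{y,0\}$. In Section~\ref{sec:weighted}, the constants implicit in $O(\cdot)$ are absolute.

\subsection*{An informal outline of the proof}

We first prove a weighted version of the theorems, in which each colour class is a disjoint union of hypergraphs of the form $\mathcal H(A,H,Z)$. This is the main part of the paper. In the last section we reduce to it by the connected matching method of \L uczak \cite{Luc}, applied to shadow graphs as in \cite{GLSS,GS}, and then place the exceptional vertices one by one.

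Suppose first that all the pieces are cliques. Repeated averaging and rounding show that any two vertices lie in at least $b$ common cliques, and of course they lie in at most $c$. The variance of this number can also be bounded from below, as in the theory of resolvable designs \cite{Bose}. Together, these two facts force the affine structure.

The difficulty is that a vertex of a set $A$ can cover a large part of its link with a single colour, so the lower bound $b$ fails for it. We treat such a vertex by a Fisher-type inequality in its link, which is proved by counting positive eigenvalues as in the Graham--Pollak theorem \cite{GP}. This inequality has an error term. However, the error arises only at the vertices of the sets $A$, and it is smaller than what the corresponding pieces lose in comparison with cliques. The idea of keeping track of such losses vertex by vertex is taken from Knierim and Su \cite{KS}.

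\section{Proof of a weighted version of the theorems}\label{sec:weighted}

In the following definition, mass $2$ corresponds to $k$ vertices.

\begin{definition}
A \emph{template} is a finite set $X$ with positive masses $\mu(x)$, together with a partition of $X$ into non-empty \emph{cells} for each colour $i\in[c]$. Each cell $C$ is divided into three possibly empty sets $A_C,H_C,Z_C$, whose masses $a_C,h_C,z_C$ satisfy $2a_C+h_C\le2$. The \emph{core} of $C$ is $K_C=A_C\cup H_C$, and its mass is $\kappa_C$.

A tuple is \emph{covered} by $C$ if all its entries are in $K_C$, or if one entry is in $Z_C$ and all the others are in $A_C$. We require that every $r$-tuple of elements of $X$ be covered by some cell.
\end{definition}

Cells of different colours are regarded as different, and we drop the subscript $C$ when it is clear. Note that $a\le1$ and $a\le\kappa\le2-a$.

\begin{theorem}\label{weighted}
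Let $q\ge q_0(r)$ and consider a template of total mass $M\ge2q$. Then $M=2q$ and $q$ is a prime power. Moreover, there is a map from $X$ to $\AG(r,q)$, all of whose fibres have mass $2/q^{r-1}$, such that the cells of colour $i$ are the preimages of the hyperplanes of $\cP_i$, for a suitable numbering of the parallel classes.
\end{theorem}

It is enough to prove this when $2q\le M\le 2q+1/c$. Indeed, a template of larger mass can be scaled down to mass $2q+1/c$, which the theorem then excludes.

If a cell $C$ has mass at most $2$, then we may replace its division by $H_C=C$, since every covered tuple stays covered. For any other cell we have $a+h+z>2\ge 2a+h$. So we may assume that
\begin{equation}\label{az}
a_C\le z_C\quad\text{for every cell } C.
\end{equation}

\subsection{Preliminary technical claims}

For each cell define positive integers $D_r,\dots,D_2$ by
\[
D_r=1,\qquad D_j=\Big\lfloor\frac{aD_{j+1}+h+z}{2}\Big\rfloor+1 .
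\]
Since $aD_{j+1}+h\le aD_{j+1}+2-2a\le D_{j+1}+1$, we have $D_j\le(D_{j+1}+z+3)/2$. By induction,
\begin{equation}\label{D}
D_j\le(1-2^{j-r})z+3 .
\end{equation}
For $2\le j\le r$ and a $j$-tuple $\x$, let $\varphi^C_j(\x)$ be $D_j$ if all entries of $\x$ are in $A_C$. Otherwise let it be $1$ if $C$ covers $\x$, and $0$ if it does not. Put $\Phi_j=\sum_C\varphi^C_j$.

\begin{claim}\label{round}
For $2\le j\le r$ and every $j$-tuple $\x$ we have $\Phi_j(\x)\ge c_{r-j+1}$. In particular, $\Phi_2\ge b$ and $\Phi_3\ge\lambda$.
\end{claim}

\begin{proof}
We use downward induction on $j$. The case $j=r$ is part of the definition of a template. Let $j<r$. For every cell we have $\int\varphi_{j+1}^C(\x,\cdot)\le2\varphi_j^C(\x)$, as there are the following four possibilities.
\begin{itemize}
\item If $\x$ lies in $A$, then the integral is $aD_{j+1}+h+z<2D_j$.
\item If $\x$ lies in $K$ but not in $A$, then it is $\kappa\le2$.
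\item If $\x$ is covered and has an entry in $Z$, then it is $a<2$.
\item If $\x$ is not covered, then it is $0$.
\end{itemize}
Hence
\[
2\Phi_j(\x)\ge\int\Phi_{j+1}(\x,\cdot)\ge Mc_{r-j}\ge2qc_{r-j}.
\]
As $\Phi_j(\x)$ is an integer, we are done unless equality holds throughout. In that case every cell covering $\x$ is of the second kind. Repeating the first entry $x_1$ then gives $\Phi_{j+1}(\x,x_1)\ge\Phi_j(\x)=qc_{r-j}>c_{r-j}$. Since $\mu(x_1)>0$, the second inequality above is strict, a contradiction.
\end{proof}

Let $m(x,y)$ be the number of cores containing both $x$ and $y$. For a colour $i$, let $e_i(x)=2-\kappa_C$ if $x$ is in the core of a cell $C$ of colour $i$, and let $e_i(x)=2$ otherwise. The \emph{loss} of $x$ is
\[
\ell(x)=\sum_{i=1}^c e_i(x)=2c-\int m(x,\cdot),
\]
and the total loss is
\begin{equation}\label{Lambda}
\Lambda=\int\ell=\sum_C\big(\kappa_C(2-\kappa_C)+2z_C\big).
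\end{equation}
We call $x$ a \emph{centre} if it lies in some set $A_C$. Let $\nu(x)$ be the number of cells $C$ with $x\in A_C$, and put
\[
s(x)=\sum_{C:\,x\in A_C}z_C,\qquad u(x)=\sum_{C:\,x\in Z_C}a_C,\qquad t(x)=\ell(x)+s(x)+\nu(x).
\]
The two quantities that we are going to compare are
\[
v(x)=\iint\Phi_3(x,\cdot,\cdot)\qquad\text{and}\qquad g(x)=\int\big(m(x,\cdot)-b\big)\big(c-m(x,\cdot)\big).
\]

\begin{claim}\label{basic}
The following hold.

(i) For every $x$, the quantity $f(x)=\int(b-m(x,\cdot))_+$ satisfies $f(x)\le u(x)+4s(x)$. In particular, $f(x)+\nu(x)\le4t(x)$.

(ii) $\sum_Cz_C\le\Lambda/2$ and $\int t\le2\Lambda$.

(iii) $\int(4c-v)\ge2^{2-r}\Lambda$.
\end{claim}

\begin{proof}
We have $\Phi_2\ge m$ by definition and $\Phi_2\ge b$ by Claim~\ref{round}. Hence
\[
f(x)\le\int(\Phi_2-m)(x,\cdot)=u(x)+\sum_{C:\,x\in A_C}\big(z+a(D_2-1)\big).
\]
By (\ref{az}) and (\ref{D}), $a(D_2-1)\le az+2a\le3z$. As $u(x)\le\ell(x)$, this proves (i).

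The first part of (ii) follows from (\ref{Lambda}). For the second, observe that $\int s=\sum a_Cz_C$ and $\int\nu=\sum a_C$ are both at most $\sum z_C$.

For (iii), note that a cell contributes
\[
4(\kappa+z)-\kappa^3-3a^2z-a^3(D_3-1)
\]
to $\int(4c-v)$. The function $\kappa(4-\kappa^2)$ is concave on $[a,2-a]$ and is at least $3a$ at both ends. Therefore $2a\le\frac23\kappa(4-\kappa^2)$. By (\ref{D}), $a^3(D_3-1)\le(1-2^{3-r})z+2a$. So the contribution is at least
\[
\tfrac13\kappa(4-\kappa^2)+2^{3-r}z\ge2^{2-r}\big(\kappa(2-\kappa)+2z\big),
\]
and (iii) follows from (\ref{Lambda}).
\end{proof}

The next claim is where we use that the cells of each colour are disjoint.

\begin{claim}\label{variance}
We have
\[
\int\Big(\frac gc+\ell\Big)\le-b(M-2)(M-2q)+\frac{2\Lambda}q .
\]
If $\Lambda=0$ and equality holds, then any two cores of different colours meet in a set of mass $4/M$.
\end{claim}

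\begin{proof}
Write $\mathbb E$ for the average with respect to $\mu/M$. Fix colours $i\ne j$, and let $K$ and $K'$ run over their cores. Expanding
\begin{equation}\label{square}
\sum_{K,K'}\Big(\mu(K\cap K')-\frac{\mu(K)\mu(K')}M\Big)^2\ge0
\end{equation}
gives
\begin{align*}
\sum_{K,K'}\mu(K\cap K')^2&\ge2\,\mathbb E[(2-e_i)(2-e_j)]-\mathbb E[2-e_i]\,\mathbb E[2-e_j]\\
&=4-2\,\mathbb Ee_i-2\,\mathbb Ee_j+2\,\mathbb E[e_ie_j]-\mathbb Ee_i\,\mathbb Ee_j .
\end{align*}
We sum over the ordered pairs $(i,j)$. Since $e_i^2\le2e_i$, we have $\sum_{i\ne j}\mathbb E[e_ie_j]\ge(\mathbb E\ell)^2-2\,\mathbb E\ell$. Also $\sum_{i\neq j}\mathbb Ee_i\,\mathbb Ee_j\le(\mathbb E\ell)^2$. Thus
\[
\iint m(m-1)\ge4c(c-1)-4(c-1)\mathbb E\ell-4\,\mathbb E\ell=4cqb-\frac{4c\Lambda}M .
\]
Now $(m-b)(c-m)=(q+1)bm-m(m-1)-bc$ and $\iint m=2cM-\Lambda$. Therefore
\[
\int g\le-bc(M-2)(M-2q)-\Big((q+1)b-\frac{4c}M\Big)\Lambda .
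\]
The inequality follows, because $(q+1)b\ge c$ and $4/M\le2/q$. If $\Lambda=0$, then all cores have mass $2$, and equality requires equality in (\ref{square}).
\end{proof}

Our last technical claim concerns the link of a single element.

\begin{claim}\label{fisher}
Let $x\in X$ and $W\subseteq X$, and put $\tau=\mu(X\setminus W)$. Then
\[
\int_W\int_W\Phi_3(x,\cdot,\cdot)\ge4c-8-4b\tau-\frac{16\,t(x)}q .
\]
\end{claim}

\begin{proof}
We write $f,\nu,t$ for the values of these functions at $x$. Consider the symmetric matrix
\[
E(y,y')=\Phi_3(x,y,y')-\lambda\qquad(y,y'\in W).
\]
Its entries are non-negative by Claim~\ref{round}.

We first show that $E$ has at most $c+\nu$ positive eigenvalues. Only the $c$ cells containing $x$ contribute to $\Phi_3(x,\cdot,\cdot)$. If $x\in H_C$, then $\varphi_3^C(x,\cdot,\cdot)$ is the indicator of $K_C\times K_C$, and if $x\in Z_C$, then it is the indicator of $A_C\times A_C$. These matrices have rank at most one. If $x\in A_C$, then the quadratic form of $\varphi_3^C(x,\cdot,\cdot)$ vanishes on all vectors whose sums over $A_C$ and over $H_C$ are zero, so it has at most two positive eigenvalues. The number of positive eigenvalues is subadditive, and the constant matrix $-\lambda$ has none. This proves the bound.

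Let $d(y)=\int_WE(y,\cdot)$. If $d(y)=0$, then the row and the column of $y$ vanish, and we discard them. The symmetric matrix with entries
\[
E(y,y')\sqrt{\frac{\mu(y)\mu(y')}{d(y)d(y')}}
\]
is congruent to $E$ and similar to a stochastic matrix. Hence it has at most $c+\nu$ positive eigenvalues, each at most $1$. So its trace $\int E(y,y)/d(y)$ is at most $c+\nu$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\Big(\int_W\sqrt{E(y,y)}\Big)^2\le(c+\nu)\int_Wd .
\end{equation}
We have $E(y,y)\ge(m(x,y)-\lambda)_+$, and so
\[
\sqrt{E(y,y)}\ge\sqrt{b-\lambda}\,\Big(1-\frac{(b-m(x,y))_+}{b-\lambda}\Big).
\]
Since $b-\lambda=q^{r-2}\ge q$ and $\mu(W)\ge2q-\tau$, the left side of (\ref{cs}) is at least $4q^r(1-\tau/q-f/q^2)_+$. Using $q^r/c\ge q-1$ and $c\ge q^2$, we get
\[
\int_Wd\ge4(q-1)\Big(1-\frac\tau q-\frac{f+\nu}{q^2}\Big)\ge4(q-1)-4\tau-\frac{16t}q .
\]
Finally we add $\lambda\mu(W)^2\ge4\lambda q^2-4\lambda q\tau$. As $\lambda q^2=c-q-1$ and $\lambda q+1=b$, the claim follows.
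\end{proof}

Taking $W=X$ gives $4c-v(x)\le8+16t(x)/q$ for all $x$. Integrating and using Claim~\ref{basic} (ii) and (iii), we obtain $2^{2-r}\Lambda\le8M+32\Lambda/q$. Thus, for large $q$,
\begin{equation}\label{crude}
\Lambda=O(2^rq).
\end{equation}

\subsection{Case-by-case analysis}

Our aim is to show that $\Lambda=0$. To this end we bound from below the quantity
\[
\Delta(x)=\frac{g(x)}c+\ell(x)-\frac{4c-v(x)}4 .
\]
We start with an estimate that is valid for every $x$. Clearly $g(x)\ge-cf(x)$. A cell with $x$ in its core contributes at least $\kappa^2$ to $v(x)$, and $4-\kappa^2\le4(2-\kappa)$. A cell with $x\in Z$ contributes $a^2$, and $4-a^2\le4(2-a)$. Hence $4c-v(x)\le4(\ell(x)-u(x))$, and Claim~\ref{basic} (i) gives
\begin{equation}\label{trivial}
\Delta(x)\ge-4s(x).
\end{equation}

\medskip
\noindent\textbf{Case I.} $x$ is not a centre.

\smallskip
Then $s(x)=0$, so $\Delta(x)\ge0$.

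\medskip
\noindent\textbf{Case II.} $x$ is a centre and $t(x)>q^{5/4}$.

\smallskip
Let $S$ be the set of these elements. By Claim~\ref{basic} (ii) and (\ref{crude}), we have $\mu(S)=O(2^rq^{-1/4})$. Therefore (\ref{trivial}) yields
\[
\int_S\Delta\ge-4\sum_Cz_C\,\mu(A_C\cap S)\ge-2\mu(S)\Lambda=-O(2^rq^{-1/4})\Lambda .
\]

\medskip
\noindent\textbf{Case III.} $x$ is a centre and $t(x)\le q^{5/4}$.

\smallskip
We show that $\Delta(x)\ge-O(q^{-1/4})t(x)$. We omit $x$ from the notation, so $m$ stands for $m(x,\cdot)$. Note that $t\ge\nu\ge1$. Since $0\le b(M-2q)\le1/q$, we have
\begin{equation}\label{mean}
2-\ell-\frac1q\le\int(m-b)\le2,\qquad\text{and so}\qquad\int|m-b|\le2+2f\le10t .
\end{equation}
Put
\[
Y=\{y:m(y)>c/\sqrt q\},\qquad W=X\setminus Y,\qquad\alpha=\int_Ym,\qquad\tau=\mu(Y).
\]
On $Y$ we have $m\ge2b$, so $\alpha\le20t$ by (\ref{mean}). Also $\tau\le\alpha\sqrt q/c$. As $c\ge q^2$ and $b\le c/q$, this gives
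\[
\tau\le20q^{-1/4}\qquad\text{and}\qquad b\tau\le20t/\sqrt q .
\]

Consider a core $K$ of mass $\kappa$ that contains $x$, and let $\tau_K=\mu(K\cap Y)$. The pairs in $K\times K$ that are not in $W\times W$ have total mass
\[
2\kappa\tau_K-\tau_K^2\ge4\tau_K-2\tau(2-\kappa)-\tau\tau_K .
\]
The numbers $\tau_K$ add up to $\alpha$, and the numbers $2-\kappa$ add up to at most $\ell$. Hence
\[
\int_W\int_W\Phi_3(x,\cdot,\cdot)\le v-4\alpha+\tau(2\ell+\alpha).
\]
Comparing this with Claim~\ref{fisher}, we obtain
\begin{equation}\label{alpha}
\alpha\le2-\frac{4c-v}4+O(q^{-1/4})t .
\end{equation}

On the other hand, $g=(c-b)\int(m-b)-\int(m-b)^2$. We have $(m-b)^2\le cm$ on $Y$, and $|m-b|\le c/\sqrt q$ on $W$. So (\ref{mean}) gives
\[
\frac gc\ge2-\ell-\frac3q-\alpha-\frac{10t}{\sqrt q}.
\]
Together with (\ref{alpha}), this shows that $\Delta\ge-O(q^{-1/4})t$, as required.

\bigskip

The three cases and Claim~\ref{basic} (ii) give $\int\Delta\ge-O(2^rq^{-1/4})\Lambda$. By Claim~\ref{basic} (iii) and Claim~\ref{variance},
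\[
\big(2^{-r}-O(2^rq^{-1/4})\big)\Lambda\le\int\Big(\frac gc+\ell\Big)\le-b(M-2)(M-2q)+\frac{2\Lambda}q .
\]
If $q$ is at least a sufficiently large constant times $2^{8r}$, this forces
\[
\Lambda=0\qquad\text{and}\qquad M=2q .
\]

\subsection{Embedding into the affine space}

Since $\Lambda=0$, every cell equals its core and has mass $2$. By (\ref{az}) there are no centres, so $m=\Phi_2\ge b$ everywhere. Thus the integrand defining $g$ is non-negative, while $\int g\le0$ by Claim~\ref{variance}. It follows that $m$ takes only the values $b$ and $c$, and that equality holds in Claim~\ref{variance}.

Identify $x$ and $y$ if $m(x,y)=c$. Call the resulting classes \emph{points}, and call the cells \emph{blocks}. If $x$ belongs to a point of mass $\beta$, then $2c=\int m(x,\cdot)=2qb+(c-b)\beta$, so $\beta=2/q^{r-1}$. We have obtained the following.
\begin{itemize}
\item There are $q^r$ points, and each colour partitions them into blocks of size $q^{r-1}$.
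\item Two blocks of different colours have $q^{r-2}$ common points.
\item Two distinct points lie in exactly $b$ blocks, and any $r$ points lie in some block.
\end{itemize}

\begin{claim}\label{blocks}
Let $1\le j\le r$. Let $\F$ be a non-empty family of blocks of distinct colours such that every $(j-1)$-tuple of points lies in a member of $\F$. Then $|\F|\ge c_j$. If $|\F|=c_j$, then exactly $q^{r-j}$ points lie in all members of $\F$, and every other point lies in exactly $c_{j-1}$ of them.
\end{claim}

\begin{proof}
We use induction on $j$, the case $j=1$ being clear. Let $F=|\F|$, and let $\omega(p)$ be the number of members containing the point $p$. By the induction hypothesis applied to these members, $\omega(p)\ge c_{j-1}$.

For a uniformly random point, the events of lying in the individual members are pairwise independent and have probability $1/q$. So $\omega$ has mean $F/q$ and variance $F(q-1)/q^2$. Hence
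\[
0\le\mathbb E\big[(\omega-c_{j-1})(F-\omega)\big]=\frac{F(q-1)}{q^2}\,(F-c_j).
\]
Thus $F\ge c_j$, and in the case of equality $\omega$ takes only the values $c_{j-1}$ and $c_j$. As the mean is then $c_{j-1}+1/q$, the value $c_j$ has probability $q^{-j}$.
\end{proof}

Define the \emph{line} through two distinct points to be the intersection of the $b$ blocks containing them. Any two points of a line lie in the same $b$ blocks, so two points lie on exactly one line. Every intersection of blocks is closed under taking lines.

By Claim~\ref{blocks} with $j=r-1$, each line has $q$ points, and three non-collinear points lie in exactly $c_{r-2}$ blocks. By the same claim with $j=r-2$, these blocks have $q^2$ common points. A linear space with $q^2$ points and lines of size $q$ is an affine plane, and for $q\ge3$ it is generated by any three non-collinear points.

We now use a theorem of Buekenhout \cite{Bue}: a linear space whose lines have at least four points, and in which any three non-collinear points generate an affine plane, is an affine space. Our space has dimension $r\ge3$, so $q$ is a prime power and the space is $\AG(r,q)$. The blocks are subspaces of size $q^{r-1}$, that is, hyperplanes. Each colour is a parallel class, and different colours are different classes. This completes the proof of Theorem~\ref{weighted}.\qed

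\section{Proof of Theorem~\ref{paths} and Theorem~\ref{cycles}}

We need the following standard consequence of the regularity lemma.

\begin{lemma}\label{regular}
Let $\varepsilon>0$, let $n$ be large and let $k\ge\varepsilon n$. Let $G$ be an $n$-vertex graph with no cycle of length $k$. Then $V(G)$ can be partitioned into cells $C=A\cup H\cup Z$ with $2|A|+|H|\le k+\varepsilon n$, such that all but at most $\varepsilon n^r$ of the $r$-cliques of $G$ belong to $\mathcal H(A,H,Z)$ for some cell.
\end{lemma}

\begin{proof}
Take a sufficiently regular partition of $G$ into clusters of equal size $w$ and a small exceptional set. Delete the edges that lie inside clusters, meet the exceptional set, or belong to irregular or sparse pairs. This removes at most $\varepsilon n^2$ edges, and hence at most $\varepsilon n^r$ of the $r$-cliques.

We use the connected matching lemma \cite{Luc,FL,LSS}. It says that if a non-bipartite component of the reduced graph has a matching whose clusters contain $T$ vertices of $G$ in total, then $G$ has cycles of all lengths between $\varepsilon n$ and $T-\varepsilon n$. By halving the clusters, the same holds with $T=2\sigma w$ if the component has a half-integral fractional matching of value $\sigma$.

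The fractional matching number of a graph is attained by a half-integral matching, and it equals the least weight of a fractional vertex cover with values in $\{0,\frac12,1\}$. So each non-bipartite component has such a cover of weight at most $(k+\varepsilon n)/(2w)$. Form a cell from the component, letting $A$, $H$ and $Z$ be the unions of the clusters of weight $1$, $\frac12$ and $0$. Put all remaining vertices into one further cell with $A=H=\emptyset$.

As $r\ge3$, every surviving $r$-clique lies in a non-bipartite component. If it has a vertex in $Z$, then all its other vertices are in $A$.
\end{proof}

Given a $c$-colouring of $K^r_n$, let $G_i$ be the graph of those pairs that lie in at least $r^2$ hyperedges of colour $i$. A hyperedge contains only $\binom r2$ pairs. So by Hall's theorem, the edges of $G_i$ can be assigned distinct hyperedges of colour $i$ containing them, even if one hyperedge is forbidden. In particular, paths and cycles in $G_i$ give Berge-paths and Berge-cycles of colour $i$ of the same length. Moreover, all but $O(n^2)=o(n^r)$ hyperedges of colour $i$ are cliques of $G_i$.

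From now on $r$ and $q\ge q_0(r)$ are fixed, and asymptotic notation refers to $k\to\infty$.

\begin{claim}\label{approx}
Consider a sequence of $c$-colourings of $K^r_n$ with $k\to\infty$ and $n\ge(q-o(1))k$, in which there is no monochromatic Berge-cycle of length $k$. Then $q$ is a prime power, and along a subsequence $n=(q+o(1))k$ and the following holds.

There are disjoint vertex sets $V_p$, for $p\in\AG(r,q)$, each of size $(1+o(1))k/q^{r-1}$. Writing $V_B=\bigcup_{p\in B}V_p$, all but $o(n^r)$ hyperedges of colour $i$ lie in $V_B$ for some hyperplane $B\in\cP_i$.
\end{claim}

\begin{proof}
Delete vertices if necessary so that $n\le(q+1)k$. We will show that $n/k\to q$ along a subsequence, so that eventually nothing has been deleted.

Apply Lemma~\ref{regular} to each $G_i$, with $\varepsilon\to0$ slowly. As long as two cells of the same colour have values of $2|A|+|H|$ adding up to at most $k$, merge them by taking the unions of their three parts. At the end each colour has at most $4n/k+1$ cells. All but $o(n^r)$ hyperedges belong to $\mathcal H(A,H,Z)$ for a cell of their own colour.

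The \emph{type} of a vertex records, for each colour, its cell and the part of the cell that contains it. The number of types is bounded. So we can pass to a subsequence along which, for every type $x$, the number of vertices of type $x$ is $(\mu(x)+o(1))k/2$ for some $\mu(x)\ge0$.

Let $X$ be the set of types with $\mu(x)>0$. Every $r$-tuple of elements of $X$ is realised by a positive proportion of all hyperedges, and so it is covered by a cell. Thus $X$ is a template of mass $\lim2n/k\ge2q$. Apply Theorem~\ref{weighted}, and let $V_p$ consist of the vertices whose type is mapped to $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cycles}]
By Claim~\ref{approx} we have $\limsup R^r_c(\B C_k)/k\le q$, and the inequality is strict unless $q$ is a prime power. For a prime power $q$, take an affine colouring with $\lfloor(k-1)/q^{r-1}\rfloor$ vertices in each fibre. All its monochromatic components have fewer than $k$ vertices, which gives the lower bound.
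\end{proof}

\begin{proof}[Proof of Theorem~\ref{paths}]
If the theorem is false, then there is a sequence of counterexamples with $k\to\infty$ and $n\ge(q-o(1))k$. These colourings have no monochromatic Berge-cycle of length $k+1$. By Claim~\ref{approx}, $q$ is a prime power, and we may assume that we have sets $V_p$ as described there. Only $o(k)$ vertices lie outside these sets.

Let $B\in\cP_i$, and let $p,p'\in B$ be distinct. Extend them to $r$ affinely independent points of $B$. No other hyperplane contains these $r$ points, so all but $o(n^r)$ of the hyperedges with one vertex in each of the corresponding sets have colour $i$. Hence all but $o(k^2)$ pairs between $V_p$ and $V_{p'}$ are edges of $G_i$.

After removing $o(k)$ vertices from the sets $V_p$, we may therefore assume that for every $i$ and every $B\in\cP_i$, the graph $G_i[V_B]$ has minimum degree at least $0.9|V_B|$. Here $|V_B|=(1+o(1))k$. By Dirac's theorem, this graph has a Hamiltonian path starting at any prescribed vertex, even after $o(k)$ vertices are deleted.

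Fix a constant $\eta>0$ that is small in terms of $r$ and $q$. For $B\in\cP_i$, let $U_B$ be the set of all vertices with at least $\eta k$ neighbours in $V_B$ in the graph $G_i$. Then $V_B\subseteq U_B$.

First we show that for distinct $B,B'\in\cP_i$,
\begin{equation}\label{separate}
U_B\cap U_{B'}=\emptyset,\quad\text{and no hyperedge of colour $i$ meets both $U_B$ and $U_{B'}$.}
\end{equation}
Otherwise there are $x\in U_B$ and $y\in U_{B'}$ such that either $x=y$, or $x$ and $y$ lie in a hyperedge $e$ of colour $i$. In $G_i$, take a path that starts at $x$ and runs through all of $V_B\setminus\{x,y\}$, and a path that starts at $y$ and runs through all of $V_{B'}\setminus\{x,y\}$. Represent their edges by distinct hyperedges of colour $i$, avoiding $e$ in the second case. Joining the two paths gives a monochromatic Berge-path of length $(2-o(1))k$, a contradiction.

Next fix any vertex $x$, and let $\F_x$ be the family of hyperplanes $B$ with $x\in U_B$. By (\ref{separate}), $\F_x$ has at most one member in each parallel class. We claim that every tuple $(p_1,\dots,p_{r-1})$ of points lies in a member of $\F_x$.

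Consider the hyperedges $\{x,y_1,\dots,y_{r-1}\}$ with $y_j\in V_{p_j}$. Some $\Omega(k^{r-1})$ of them have the same colour $i$. Only $O(k)=o(k^{r-1})$ of these contain a vertex $y\ne x$ with $xy\notin E(G_i)$, and each pair lies in at most $n^{r-2}$ hyperedges. So for every $j$, the vertex $x$ has at least $\eta k$ neighbours in $V_{p_j}$ in the graph $G_i$. Thus the hyperplane of $\cP_i$ through $p_j$ belongs to $\F_x$. This must be the same hyperplane for all $j$, which proves the claim.

By Claim~\ref{blocks} with $j=r$, the family $\F_x$ has exactly $c$ members, and they have a unique common point $\pi(x)$. Hence $U_B=\pi^{-1}(B)$ for every hyperplane $B$. Now (\ref{separate}) says that the colouring is affine.

It remains to show that $|U_B|\le k$ for $B\in\cP_i$. By (\ref{separate}), $U_B\setminus V_B$ has only $o(k)$ vertices, and each of them has at least $\eta k$ neighbours in $V_B$ in $G_i$. Choose two such neighbours for each, all distinct. Join the resulting paths of length two into a single path, using new common neighbours in $V_B$. This path has $o(k)$ vertices and ends in $V_B$, so it can be continued through the rest of $V_B$.

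We have found a Hamiltonian path of $G_i[U_B]$, and hence a Berge-path of colour $i$ and length $|U_B|-1$. Therefore $|U_B|\le k$. So the late members of our sequence are not counterexamples, and the proof is complete.
\end{proof}

\end{document}
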